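# The minimax rate for estimating the interaction function of a mean-field particle system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $N$ interacting diffusions in $\mathbb R^d$ on a fixed time interval, started from a Gaussian law. We show that the minimax squared prediction error for a bounded interaction function has exact order $(\log N)^{3d/2}/N$. For periodic interaction functions the order is $(\log N)^d/N$. The rates are the same for measurable, Lipschitz and $C^k$ functions, and an explicit ridge estimator attains them. This closes the logarithmic gap left by Belomestny, Podolskij and Zhou, removes their structural assumption, and shows that their rate $\log N/N$ fails without it.

## 1. Introduction

### 1.1 The problem

We observe the paths on $[0,T]$ of
$$dX^i_t=(\varphi*\mu^N_t)(X^i_t)\,dt+\sigma\,dW^i_t,\qquad \mu_t^N=\frac1N\sum_{j=1}^N\delta_{X^j_t},\qquad 1\le i\le N.$$
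The $X_0^i$ are i.i.d. with law $\mu_0$, the $W^i$ are independent Brownian motions, and $\varphi:\mathbb R^d\to\mathbb R^d$ is an unknown bounded Borel function. Passing to $X_{Tt}/(\sigma\sqrt T)$ changes only constants, so we take $\sigma=T=1$.

Let $P_\varphi$ be the law of the system, which is well defined by Girsanov's theorem. Let $\mu_t=\mu_t^\varphi$ be the law of $X_t$ in the McKean–Vlasov equation
$$dX_t=(\varphi*\mu_t)(X_t)\,dt+dW_t,\qquad X_0\sim\mu_0 .$$
This equation has a unique weak solution for every bounded Borel $\varphi$ [L, §2.2].

The natural seminorms are
$$\|f\|_\varphi^2=\int_0^1\!\!\int|f*\mu_t|^2\,d\mu_t\,dt,\qquad \|f\|_N^2=\int_0^1\!\!\int|f*\mu^N_t|^2\,d\mu^N_t\,dt .$$
The first is denoted $\|f\|_\star$ in [BPZ]. For an estimator $\tilde\varphi$ of $\varphi$, or an estimator $\tilde b$ of the mean-field drift, we consider three losses:
$$\ell_\star=\|\tilde\varphi-\varphi\|_\varphi^2,\qquad \ell_{\rm emp}=\|\tilde\varphi-\varphi\|_N^2,\qquad \ell_{\rm dr}=\int_0^1\!\!\int|\tilde b_t-\varphi*\mu_t|^2\,d\mu_t\,dt .$$

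### 1.2 Previous results

The best results we know are those of Belomestny, Podolskij and Zhou [BPZ]. For $d=1$ and bounded Lipschitz $\varphi$, they state the following.

* A constrained least squares estimator satisfies $E\ell_\star\lesssim \log N/N$ when $\mu_0$ is Gaussian and $\varphi$ satisfies a summable Fourier series condition, their Assumption 3 (Theorems 2.3 and 2.6).
* A truncated linear least squares estimator satisfies $E\ell_\star\lesssim N^{-1/4+\epsilon}$ under further assumptions (Section 3.3).
* A lower bound of order $1/N$ holds for independent McKean–Vlasov paths (Theorem 4.1).

At $t=0$, their Assumption 3 identifies the entire function $\varphi*\mu_0$ with a periodic entire function on an interval. Gaussian convolution is injective, so this forces $\varphi$ to be periodic. The period is used to build their estimator.

For the drift, Della Maestra and Hoffmann [DH] and Yao, Chen and Yang [YCY] obtain classical smoothness-dependent polynomial rates, in larger models that allow an unknown external force. Recent work treats interaction in the diffusion coefficient [APP] and classification [DDL]. Remark 4.5 of [DDL] cites [BPZ] as the most recent related estimator.

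### 1.3 New results

Let $\mathcal F^0_\infty(K)$ be the class of Borel functions with $\|\varphi\|_\infty:=\sup|\varphi|\le K$. For an integer $k\ge1$, let $\mathcal F^k_\infty(K)$ be the ball of radius $K$ for the norm $\|\varphi\|_{C^k}=\max_{|\beta|\le k}\|\partial^\beta\varphi\|_\infty$. For $0<\alpha<\infty$, let $\mathcal F^k_\alpha(K)$ consist of the members of $\mathcal F^k_\infty(K)$ that are $2\alpha$-periodic in each coordinate. Put
$$\psi_N=\frac{(\log N)^{3d/2}}N\quad(\alpha=\infty),\qquad\qquad \psi_N=\frac{(\log N)^{d}}N\quad(\alpha<\infty).$$

**The estimator.** Given $A>0$ and $M\in\mathbb N$, let $\Xi=\frac\pi A\{-M,\dots,M\}^d$ and $D=|\Xi|$. Let $S$ be the space of $\mathbb R^d$-valued trigonometric polynomials $f(x)=\sum_{\xi\in\Xi}f_\xi e^{i\xi\cdot x}$, with norm
$$\|f\|_A^2=(2A)^{-d}\int_{[-A,A]^d}|f|^2=\sum_\xi|f_\xi|^2 .$$
For $\lambda>0$ and $R\in(0,\infty]$, define
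$$\hat\varphi=\operatorname*{argmin}_{f\in S,\ \|f\|_\infty\le R}\Big\{\|f\|_N^2-\frac2N\sum_{i=1}^N\int_0^1(f*\mu_t^N)(X^i_t)\cdot dX^i_t+\lambda\|f\|_A^2\Big\},\qquad \hat b_t=\hat\varphi*\mu_t^N. \tag{1}$$
With $L=\log N$, we choose
$$A=\begin{cases}L,&\alpha=\infty,\\ \alpha,&\alpha<\infty,\end{cases}\qquad M=2\lceil AL^2\rceil,\qquad \lambda=\frac{(AL)^d}{N}. \tag{2}$$
For $R=\infty$, the estimator solves one linear system of polylogarithmic size and uses no knowledge of $K$ or $\mu_0$.

For $\rho>0$ write $[u]_\rho=\sum_{\beta\in\mathbb N_0^d}\rho^{|\beta|}\|\partial^\beta u\|_{L^1}/\beta!$, and put $[u]_0=\|u\|_{L^1}$. For the upper bound we assume that $\mu_0$ has a density satisfying
$$[\mu_0]_{r_0}\le C_0,\qquad \int e^{r_0|x|^2}\mu_0(dx)\le C_0 \tag{I}$$
for some $r_0,C_0>0$. This covers every nondegenerate Gaussian law, and its convolution with any sub-Gaussian law.

**Theorem 1 (upper bound).** Assume (I). Let $K>0$, $\alpha\in(0,\infty]$, $q\in[1,\infty)$ and $R\in[3^dK,\infty]$. There are $C$ and $N_0$, depending only on $d,K,\alpha,q,r_0,C_0$, such that for $N\ge N_0$ the estimators (1)–(2) satisfy
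$$\sup_{\varphi\in\mathcal F^0_\alpha(K)}\big\|\ell_\star+\ell_{\rm emp}+\ell_{\rm dr}\big\|_{L^q(P_\varphi)}\le C\psi_N .$$

**Theorem 2 (lower bound).** Let $\mu_0=\mathcal N(0,\zeta^2I_d)$ with $\zeta>0$ known. Let $K>0$, $\alpha\in(0,\infty]$ and $k\in\mathbb N_0$. There is $c>0$ such that, for every fixed $R<\infty$ and all large $N$,
$$\inf\ \sup_{\varphi\in\mathcal F^k_\alpha(K)}P_\varphi(\ell\ge c\,\psi_N)\ge\tfrac12,\qquad \ell\in\{\ell_\star,\ell_{\rm emp},\ell_{\rm dr}\}.$$
For $\ell_{\rm emp}$ and $\ell_{\rm dr}$ the infimum is over all estimators. For $\ell_\star$ it is over all estimators with $\|\tilde\varphi\|_\infty\le R$.

In particular, for this Gaussian initial law and any finite $R\ge3^dK$,
$$\inf_{\|\tilde\varphi\|_\infty\le R}\ \sup_{\varphi\in\mathcal F^k_\alpha(K)}E_\varphi\|\tilde\varphi-\varphi\|_\varphi^2\asymp\psi_N .$$
The bound $R$ enters the proof because the seminorm in $\ell_\star$ depends on the unknown parameter. The estimators in [BPZ, Theorems 2.3 and 2.6] satisfy such a bound. We make no claim about $\ell_\star$ for estimators without one.

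For $d=1$, the comparison in squared loss is as follows.

| | [BPZ] | This paper |
|---|---|---|
| Periodic $\varphi$ | between $1/N$ and $\log N/N$ | exact order $\log N/N$ |
| All bounded Lipschitz $\varphi$ | no explicit rate | exact order $(\log N)^{3/2}/N$ |
| Least squares over a vector space | $N^{-1/4+\epsilon}$ | $\psi_N$ |

Our lower bound concerns the interacting system itself, and our upper bound needs neither continuity nor Fourier summability.

The exponent $3d/2$ counts degrees of freedom. The particles explore a region of diameter about $\sqrt{\log N}$, and a frequency $\xi$ is visible when $|\widehat{\mu_t}(\xi)|\gtrsim N^{-1/2}$. Lemma 7 and Proposition 8 show that the worst-case decay of $\widehat{\mu_t}$ is exponential, even when $\mu_0$ is Gaussian. So frequencies up to order $\log N$ are visible.

Proposition 8 also shows that the bound $|\widehat{\mu_t}(\xi)|\le e^{-\zeta^2\xi^2/2}$, used in [BPZ, §5.2], is false in general. Its derivation treats $X_0$ and $X_t-X_0$ as independent. We use no result of [BPZ].

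**Notation.** We write $\widehat u(\xi)=\int e^{-i\xi\cdot x}u(dx)$, and $p_t$ for the density of $\mathcal N(0,tI_d)$. For a vector field $F$, put $\nabla p_t*F=\sum_j\partial_jp_t*F_j$. Then $\|\nabla p_t*F\|_1\le\sqrt{d/t}\,\|F\|_1$. Itô's formula gives the mild equation
$$\mu_t=p_{t-t_0}*\mu_{t_0}-\int_{t_0}^t\nabla p_{t-s}*\big((\varphi*\mu_s)\mu_s\big)\,ds . \tag{3}$$
Since $|X_t|\le|X_0|+K+|W_t|$, condition (I) gives
$$\mu_t(|x|>a)\le Ce^{-ca^2} \tag{4}$$
uniformly in $t\le1$ and $\|\varphi\|_\infty\le K$.

## 2. Comparison with independent particles

In Sections 2 and 3, $\mu_0$ is arbitrary and $\|\varphi\|_\infty\le K$. Let $P=P_\varphi$, and let $Q$ be the law of $N$ independent McKean–Vlasov paths.

For bounded $h\neq0$, put $Y^i_t(h)=h*(\mu_t^N-\mu_t)(X_t^i)$. Under $Q$ and given $X^i_t$, the variable $NY_t^i(h)$ is a sum of one fixed term and $N-1$ independent centred terms, all bounded by $2\|h\|_\infty$. By Hoeffding's inequality there is $a_d$, depending only on $d$, such that
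$$E_Q\exp\Big(\frac{N|Y^i_t(h)|^2}{a_d\|h\|_\infty^2}\Big)\le2 . \tag{5}$$

The next lemma is a version, for bounded measurable $\varphi$, of the change of measure in [L] and [DH, Theorem 18]. The proof uses the entropy inequality as in [JW], with a time-dependent exponent as in proofs of hypercontractivity.

**Lemma 3.** There are $C,r<\infty$, depending only on $d$ and $K$, such that $E_PF\le C(E_QF^r)^{1/r}$ for every measurable $F\ge0$.

*Proof.* Put $V_t=\sum_i|Y^i_t(\varphi)|^2$ and $a=a_dK^2$. By (5) and Jensen's inequality, $E_Qe^{V_t/a}\le2$.

The density process $Z_t$ of $P$ with respect to $Q$ is a $Q$-martingale with $Z_0=1$ and $d\langle Z\rangle_t=Z_t^2V_t\,dt$. It has moments of all orders because $V_t\le4NK^2$.

Let $\theta=\theta(t)=1+e^{-2at}\in(1,2]$. Put $u(t)=E_QZ_t^\theta$ and $w(t)=E_Q[Z_t^\theta\log Z_t]$. Jensen's inequality gives $u\ge1$ and $\theta w\ge u\log u\ge0$. By Itô's formula, for almost every $t$,
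$$u'=-2a(\theta-1)w+\tfrac12\theta(\theta-1)E_Q[Z_t^\theta V_t].$$
Apply the entropy inequality $E[\varrho G]\le E[\varrho\log\varrho]+\log Ee^G$ with $\varrho=Z_t^\theta/u$ and $G=V_t/a$. It gives $E_Q[Z_t^\theta V_t]\le a\theta w+au\log2$. Therefore
$$u'\le a(\theta-1)(\theta^2/2-2)w+au\le au .$$
So $E_QZ_1^{\theta(1)}\le e^a$, and Hölder's inequality finishes the proof. ∎

For $F\ge0$, write $F=O_*(x)$ if $\|F\|_{L^q(P)}\le C_qx$ for every $q<\infty$, with $C_q$ depending only on $q,d,K$. Such bounds can be added, multiplied and integrated in time. By Lemma 3, it suffices to verify them under $Q$.

We also use the following fact. If $U_1,\dots,U_N$ are i.i.d. in $[0,b]$ with mean $m$, then $E\exp(\sum_iU_i/b)\le\exp(2Nm/b)$. Hence
$$\Big\|\frac1N\sum_iU_i\Big\|_{L^q}\le2m+C_q\frac bN . \tag{6}$$

Put $\|h\|_\circ^2=\frac1N\sum_i\int_0^1|h*\mu_t(X^i_t)|^2dt$.

**Lemma 4.** For every deterministic bounded $h$, we have $\|h\|_N^2=O_*(\|h\|_\varphi^2+\|h\|_\infty^2/N)$.

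*Proof.* We have $\|h\|_N^2\le2\|h\|_\circ^2+\frac2N\sum_i\int_0^1|Y^i_t(h)|^2dt$. Under $Q$, apply (6) to the first term and (5) to the second. ∎

## 3. An oracle inequality

In this section $A$ and $M$ are arbitrary, subject to $D^3\le N$. Put
$$B=\sup_{t\le1}\sum_{\xi\in\Xi-\Xi}|\widehat{\mu_t}(\xi)|\in[1,2^dD],\qquad \delta_t=\max_{\xi\in\Xi-\Xi}\big|\widehat{\mu^N_t}(\xi)-\widehat{\mu_t}(\xi)\big| .$$
Hoeffding's inequality and a union bound give $\delta_t^2=O_*(\log(2D)/N)$. In particular $D\delta_t=O_*(1)$.

For any probability measure $\nu$, expanding the square and using $2|c_\xi||c_{\xi'}|\le|c_\xi|^2+|c_{\xi'}|^2$ gives
$$\int\Big|\sum_{\xi\in\Xi}c_\xi e^{i\xi\cdot x}\Big|^2\nu(dx)\le\Big(\sum_{\xi\in\Xi-\Xi}|\widehat\nu(\xi)|\Big)\sum_{\xi\in\Xi}|c_\xi|^2 . \tag{7}$$

**Lemma 5.** There is a random variable $H=O_*(B\log(2D)/N)$ such that
$$\|f\|_\varphi^2\le4\|f\|_N^2+H\|f\|_A^2\qquad\text{for all }f\in S .$$

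*Proof.* Apply (7) to $f*(\mu^N_t-\mu_t)$ with $\nu=\mu_t^N$. This gives $\|f\|_\circ^2\le2\|f\|_N^2+2H_1\|f\|_A^2$, where
$$H_1=\int_0^1(B+2^dD\delta_t)\,\delta_t^2\,dt=O_*\Big(\frac{B\log(2D)}N\Big).$$

Let $G_i$ be the matrix of the quadratic form $f\mapsto\int_0^1|f*\mu_t(X_t^i)|^2dt$ in a $\|\cdot\|_A$-orthonormal basis of $S$. It has size $dD$, and $0\preceq G_i\preceq BI$ by Cauchy–Schwarz. Under $Q$ the $G_i$ are i.i.d. Their mean $\Psi$ represents $\|\cdot\|_\varphi^2$, and their average $\bar G$ represents $\|\cdot\|_\circ^2$.

We use the matrix Chernoff inequality [Tr, Theorem 1.1] in the following form. For $N$ independent positive semidefinite $n\times n$ matrices with mean $I$ and norm at most $b$, the average is $\succeq\frac12I$ with probability at least $1-ne^{-N/(8b)}$.

For $0<u\le B$, apply it to $(\Psi+uI)^{-1/2}(G_i+uI)(\Psi+uI)^{-1/2}$, whose norm is at most $2B/u$. With $H_2=\max\{0,\lambda_{\max}(\Psi-2\bar G)\}$, we obtain
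$$Q(H_2>u)\le dD\,e^{-Nu/(16B)} .$$
This also holds for $u>B$, since $H_2\le B$. Hence $H_2=O_*(B\log(2D)/N)$. Finally $\|f\|_\varphi^2\le2\|f\|_\circ^2+H_2\|f\|_A^2$, so $H=4H_1+H_2$ works. ∎

Let $(e_j)_{j\le dD}$ be a $\|\cdot\|_A$-orthonormal eigenbasis of $\Psi$, with eigenvalues $\gamma_j=\|e_j\|_\varphi^2$. As is usual in ridge regression [CD], define the effective dimension $\mathcal D=\sum_j\gamma_j/(\gamma_j+\lambda)$. The next result needs no lower bound on the $\gamma_j$.

**Proposition 6.** Suppose $D^3\le N$ and $N\lambda\ge B\log(2D)$. For every deterministic $g\in S$ with $\|g\|_\infty\le R$, the estimator (1) satisfies
$$\ell_\star+\ell_{\rm emp}+\ell_{\rm dr}=O_*(\mathcal E),\qquad \mathcal E=\|g-\varphi\|_\varphi^2+\lambda\|g\|_A^2+\frac1N\Big(\|g-\varphi\|_\infty^2+\mathcal D+\frac D{N\lambda}\Big).$$

*Proof.* Define
$$|f|_\lambda^2=\|f\|_\varphi^2+\lambda\|f\|_A^2,\qquad \mathcal M(f)=\frac1N\sum_i\int_0^1(f*\mu_t^N)(X^i_t)\cdot dW^i_t,\qquad \mathsf m^2=\sum_j\frac{\mathcal M(e_j)^2}{\gamma_j+\lambda}.$$
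Then $|\mathcal M(f)|\le\mathsf m|f|_\lambda$ on $S$.

*The noise.* Under $P$, $\mathsf m$ is the Euclidean norm of a continuous vector martingale at time $1$. Its total quadratic variation is $\frac1N\sum_j\|e_j\|_N^2/(\gamma_j+\lambda)$.

The Hilbert–Schmidt norm does not depend on the basis. So for every finite signed measure $\nu$ and every $x$,
$$\sum_j|e_j*\nu(x)|^2=d\sum_{\xi\in\Xi}|\widehat\nu(\xi)|^2 .$$
It follows that
$$\sum_j\frac{\|e_j\|_N^2}{\gamma_j+\lambda}\le2\sum_j\frac{\|e_j\|_\circ^2}{\gamma_j+\lambda}+\frac{2d}\lambda\int_0^1\sum_{\xi\in\Xi}\big|\widehat{\mu^N_t}(\xi)-\widehat{\mu_t}(\xi)\big|^2dt .$$
Under $Q$, the first sum on the right is an average of i.i.d. variables in $[0,dB/\lambda]$ with mean $\mathcal D$. Each squared difference in the last term is $O_*(1/N)$. By (6), the right side is $O_*(\mathcal D+D/(N\lambda))$. The Burkholder–Davis–Gundy inequality, whose constants do not depend on the dimension, now gives $\mathsf m^2=O_*(\mathcal E)$.

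*The basic inequality.* Put $h=\hat\varphi-g$ and $U=\|g-\varphi\|_N^2+\lambda\|g\|_A^2$. By Lemma 4, $U=O_*(\mathcal E)$. Comparing the criterion in (1) at $\hat\varphi$ and at $g$ gives
$$\|\hat\varphi-\varphi\|_N^2+\lambda\|\hat\varphi\|_A^2\le U+2\mathsf m|h|_\lambda . \tag{8}$$
Let $\kappa=4+H/\lambda=O_*(1)$. By Lemma 5 and (8),
$$|h|_\lambda^2\le\kappa\big(\|h\|_N^2+\lambda\|h\|_A^2\big)\le4\kappa U+4\kappa\,\mathsf m|h|_\lambda .$$
Hence $|h|_\lambda^2\le8\kappa U+16\kappa^2\mathsf m^2=O_*(\mathcal E)$. This bounds $\ell_\star$. By (8) it also bounds $\ell_{\rm emp}$ and $\lambda\|\hat\varphi\|_A^2$.

Finally, (7) with $\nu=\mu_t$ gives $\ell_{\rm dr}\le2\ell_\star+2B\|\hat\varphi\|_A^2\int_0^1\delta_t^2dt$, and $B\int_0^1\delta_t^2dt=O_*(\lambda)$. ∎

## 4. Proof of Theorem 1

The following lemma uses a radius of analyticity that grows with time, as in [FT]. Smoothness of $\mu_t$ for measurable kernels is studied in [H].

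**Lemma 7.** Under (I) there are $C,r>0$ such that $|\widehat{\mu_t}(\xi)|\le Ce^{-r|\xi|}$ for all $t\in[0,1]$, $\xi\in\mathbb R^d$ and $\|\varphi\|_\infty\le K$.

*Proof.* The binomial formula, Leibniz's rule and the bound $|\xi^\beta\widehat u(\xi)|\le\|\partial^\beta u\|_1$ give, respectively,
$$[u*v]_{\rho+\rho'}\le[u]_\rho[v]_{\rho'},\qquad[(\varphi_j*u)v]_\rho\le K[u]_\rho[v]_\rho,\qquad|\widehat u(\xi)|\le e^{-\rho|\xi|}[u]_\rho .$$
The $L^2$ norms of the Hermite polynomials give $\|\partial^\beta p_t\|_1\le t^{-|\beta|/2}\sqrt{\beta!}$. So for some $c_0=c_0(d)\ge1$,
$$[p_t]_{\sqrt t}\le c_0,\qquad \sum_j[\partial_jp_t]_{\sqrt t}\le c_0t^{-1/2}.$$
Note that $C_0\ge1$, and fix $t_*\in(0,1)$ with $8c_0^2KC_0\sqrt{t_*}\le\frac12$.

Suppose $[\mu_{t_0}]_\rho\le C_0$ for some $\rho\ge0$ and $t_0\le1-t_*$. For $t\le t_*$ define
$$u^0_t=p_t*\mu_{t_0},\qquad u^{n+1}_t=u_t^0-\int_0^t\nabla p_{t-s}*\big((\varphi*u^n_s)u^n_s\big)ds .$$
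By induction, $[u_t^n]_{\rho+\sqrt t}\le2c_0C_0$. Indeed, since $\sqrt t\le\sqrt s+\sqrt{t-s}$,
$$[u^{n+1}_t]_{\rho+\sqrt t}\le c_0C_0+2c_0K\sqrt{t_*}\,(2c_0C_0)^2\le2c_0C_0 .$$
By (3), each iteration multiplies $\sup_{t\le t_*}\|u^n_t-\mu_{t_0+t}\|_1$ by at most $8c_0^2KC_0\sqrt{t_*}\le\frac12$. Letting $n\to\infty$, we get
$$|\widehat{\mu_{t_0+t}}(\xi)|\le2c_0C_0\,e^{-(\rho+\sqrt t)|\xi|},\qquad t\le t_* .$$
For times up to $t_*$, take $t_0=0$ and $\rho=r_0$. For later times, take $\rho=0$ and $t=t_*$, using $[\mu_{t_0}]_0=1$. ∎

Now use the parameters (2), and let $N$ be large. Then $D\le CA^dL^{2d}$, and Lemma 7 gives $B\le CA^d$. So Proposition 6 applies, and $D/(N\lambda)\le CL^d$. It remains to choose $g$ and to bound $\mathcal D$.

By (4) and Lemma 7, there is a constant $a_0$ such that $a=a_0\sqrt L$ and $\Omega=a_0L$ satisfy
$$\mu_t(|x|_\infty>a)\le N^{-2},\qquad |\widehat{\mu_t}(\xi)|\le N^{-1}\ \text{ for }|\xi|_\infty>\Omega .$$
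Jensen's inequality gives $\|h\|_\varphi^2\le\int_0^1\iint|h(x-y)|^2\mu_t(dx)\mu_t(dy)\,dt$. Hence
$$\|h\|_\varphi^2\le\sup_{|x|_\infty\le2a}|h(x)|^2+2N^{-2}\|h\|_\infty^2 . \tag{9}$$

*Choice of $g$.* If $\alpha<\infty$, put $\varphi^\circ=\varphi$. If $\alpha=\infty$, then $2a<A$, and we let $\varphi^\circ$ be the $2A$-periodic extension of $\varphi1_{[-2a,2a]^d}$ from $[-A,A)^d$.

In both cases $\|\varphi^\circ-\varphi\|_\varphi^2\le8K^2N^{-2}$ by (9). Also $\lambda\|\varphi^\circ\|_A^2$ is at most $K^2L^d/N$ in the first case and $K^2(2aL)^d/N$ in the second. So it is at most $C\psi_N$.

Let $g$ be the de la Vallée Poussin mean of $\varphi^\circ$. That is, convolve in each coordinate with $2F_M-F_{M/2}$, where $F_n$ is the Fejér kernel with multiplier $(1-|j|/n)_+$. Then
$$g\in S,\qquad\|g\|_\infty\le3^dK,\qquad\|g\|_A\le\|\varphi^\circ\|_A .$$
The Fourier coefficients of $g-\varphi^\circ$ are bounded by $K$ and vanish for $|\xi|_\infty\le\pi L^2$. By Lemma 7,
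$$\|(g-\varphi^\circ)*\mu_t\|_\infty\le K\sum_{\xi\in\frac\pi A\mathbb Z^d,\ |\xi|_\infty>\pi L^2}|\widehat{\mu_t}(\xi)|\le N^{-1}.$$
Thus every term of $\mathcal E$ that involves $g$ is at most $C\psi_N$.

*The effective dimension.* Split $f\in S$ as $f^{\rm lo}+f^{\rm hi}$, where $f^{\rm lo}$ contains the frequencies with $|\xi|_\infty\le\Omega$. Then $\|f^{\rm hi}\|_\varphi^2\le DN^{-2}\|f\|_A^2$.

If $\alpha<\infty$, let $S'=\{f\in S:f^{\rm lo}=0\}$. This subspace has codimension at most $CL^d$.

If $\alpha=\infty$, let $n=\lceil2e^2da\Omega\rceil$. Let $S'$ consist of the $f\in S$ with $\partial^\beta f^{\rm lo}(0)=0$ for all $|\beta|<n$. Its codimension is at most $dn^d\le CL^{3d/2}$. For $|x|_\infty\le2a$ and $|\xi|_\infty\le\Omega$, the Taylor remainder of order $n$ of $e^{i\xi\cdot x}$ is at most $(2da\Omega)^n/n!\le e^{-n}$. So (9) gives $\|f^{\rm lo}\|_\varphi^2\le(e^{-2n}+2N^{-2})D\|f\|_A^2$ on $S'$.

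In both cases $\|f\|_\varphi^2\le CDN^{-2}\|f\|_A^2$ on $S'$. By the min–max principle,
$$\mathcal D\le\operatorname{codim}S'+\frac{CD^2}{N^2\lambda}\le CN\psi_N .$$
Hence $\mathcal E\le C\psi_N$, which proves Theorem 1. ∎

## 5. Interaction destroys Gaussian Fourier decay

In this section $d=1$ and $\mu_0=p_{\zeta^2}$. Fix $\omega>0$, and put $a_j=e^{-\sqrt j}$ and $\bar a=\sum_{j\ge1}a_j$. For $z\in\mathbb C$ define the smooth periodic function
$$\phi_z(x)=\epsilon\sum_{j\ge1}a_j\big(z\cos(j\omega x)-\sin(j\omega x)\big).$$
For real $z$, let $\mu_t^z$ be the McKean–Vlasov law with interaction $\phi_z$.

**Proposition 8.** Suppose $0<\epsilon\bar a\le\min(1/64,\zeta^2\omega/2)$. There are a probability measure $\varpi$ on $[-2,2]$ and a constant $C$ such that
$$\int\log\frac1{|\widehat{\mu^z_t}(\xi)|}\,\varpi(dz)\le C(1+|\xi|)\qquad\text{for all }\xi\in\mathbb R,\ t\in[\tfrac12,1]. \tag{10}$$

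The proof passes through the complex parameter $z=i$, where the equation preserves positivity of the Fourier transform. There we use a frequency-doubling argument like that of Montgomery-Smith [MS]. Subharmonicity then carries the bound back to real $z$.

*Proof. Step 1: complex parameters.* For $|z|\le3$, consider the map
$$\Phi_z(u)_t=p_{\zeta^2+t}-\int_0^tp'_{t-s}*\big((\phi_z*u_s)u_s\big)\,ds$$
on the closed ball of radius $2$ in $C([0,1];L^1(\mathbb R;\mathbb C))$. We have $\|\phi_z\|_\infty\le4\epsilon\bar a$ and $\|p_t'\|_1\le t^{-1/2}$. So the integral term has norm and Lipschitz constant at most $32\epsilon\bar a\le\frac12$. Thus $\Phi_z$ is a contraction of the ball. Let $u^z$ be its fixed point.

The Picard iterates started from $p_{\zeta^2+t}$ are polynomials in $z$, and they converge uniformly in $z$. Hence $m^z_t(\xi):=\widehat{u^z_t}(\xi)$ is holomorphic in $|z|<3$ and bounded by $2$. For real $z$, equation (3) and uniqueness of the fixed point give $u^z=\mu^z$.

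*Step 2: positivity at $z=i$.* Here $\phi_i(x)=i\epsilon\sum_ja_je^{ij\omega x}$. Put $G_t(\xi)=e^{-(\zeta^2+t)\xi^2/2}$. On the Fourier side, $\Phi_i$ sends $m$ to
$$G_t(\xi)+\epsilon\xi\int_0^te^{-(t-s)\xi^2/2}\sum_{j\ge1}a_j\,m_s(j\omega)\,m_s(\xi-j\omega)\,ds . \tag{11}$$
We claim that, on the ball, this map preserves the property
$$m_t(\xi)\ge G_t(\xi)\ \text{ for }\xi\ge0,\qquad 0\le m_t(\xi)\le G_t(\xi)\ \text{ for }\xi\le0 . \tag{12}$$
For $\xi\ge0$, the second term of (11) is nonnegative. For $\xi\le0$ it is nonpositive, and
$$m_s(\xi-j\omega)\le G_s(\xi-j\omega)\le G_s(\xi)\,e^{-\zeta^2\omega|\xi|}.$$
Since $m_s(j\omega)\le2$ and $e^{-(t-s)\xi^2/2}G_s(\xi)=G_t(\xi)$, its absolute value is at most
$$2\epsilon\bar a|\xi|e^{-\zeta^2\omega|\xi|}G_t(\xi)\le G_t(\xi).$$
This proves the claim. The initial iterate $G$ satisfies (12), so the fixed point $m=m^i$ does too.

*Step 3: doubling.* Put $t_l=(1-4^{-l})/3$, so that $t_{l+1}-t_l=4^{-l-1}$. Define
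$$b_l=\inf\{m_t(\xi):0\le\xi\le2^l\omega,\ t_l\le t\le1\}.$$
Then $b_l\le m_1(0)=1$ and $b_0\ge G_1(\omega)>0$.

Let $2^l\omega<\xi\le2^{l+1}\omega$ and $t\ge t_{l+1}$. All terms of (11) are nonnegative. Keeping only $j=2^l$ and $s\in[t-4^{-l-1},t]$ gives
$$m_t(\xi)\ge\epsilon\,2^l\omega\,4^{-l-1}e^{-\omega^2/2}e^{-2^{l/2}}\,b_l^2 .$$
For $0\le\xi\le2^l\omega$ we have $m_t(\xi)\ge b_l\ge b_l^2$. So $b_{l+1}\ge e^{-C2^{l/2}}b_l^2$.

The numbers $y_l=2^{-l}\log(1/b_l)$ therefore satisfy $y_{l+1}\le y_l+C2^{-l/2}$, and so they are bounded. Consequently
$$m^i_t(\xi)\ge e^{-C(1+\xi)}\qquad\text{for }\xi\ge0,\ t\in[\tfrac12,1].$$

*Step 4: return to real parameters.* Fix such $\xi$ and $t$. The function $v(z)=\log(2/|m^z_t(\xi)|)$ is nonnegative and superharmonic on $|z|<3$. Let $\varpi_0$ be the harmonic measure at $i$ of the half-disc $\{|z|<2,\ \operatorname{Im}z>0\}$. Then
$$\int_{[-2,2]}v\,d\varpi_0\le\int v\,d\varpi_0\le v(i)\le C(1+\xi).$$
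Let $\varpi$ be the normalised restriction of $\varpi_0$ to $[-2,2]$. This gives (10) for $\xi\ge0$. For real $z$ the function $|\widehat{\mu_t^z}|$ is even, which covers $\xi<0$. ∎

## 6. Proof of Theorem 2

We may assume $k\ge1$. Throughout, $\mu_0=\mathcal N(0,\zeta^2I_d)$, and constants may depend on $d,K,k,\alpha,\zeta$.

### 6.1 A large space of visible perturbations

**Lemma 9.** For all large $N$ there are $\varphi_0\in\mathcal F^k_\alpha(K/2)$ and a space $V$ of trigonometric polynomials such that $\dim V\asymp N\psi_N$ and
$$\|f\|_{C^k}\le N^{1/8}\|f\|_{\varphi_0}\qquad\text{for all }f\in V. \tag{13}$$
Moreover, $V$ lies in a space $S$ as in Section 1.3 with $D\le CN\psi_N$, and with $A=\alpha$ if $\alpha<\infty$.

*Proof.* Take $\omega=\pi/\alpha$ if $\alpha<\infty$, and $\omega=1$ otherwise. Put $\varphi^z(x)=(\phi_z(x_1),\dots,\phi_z(x_d))$. Fix $\epsilon$ so small that Proposition 8 applies and $\varphi^z\in\mathcal F^k_\alpha(K/2)$ for all $z\in[-2,2]$. By uniqueness, the McKean–Vlasov law of $\varphi^z$ is $(\mu^z_t)^{\otimes d}$. So (10) holds for it on $\mathbb R^d$.

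Let $n$ be large; the constants below do not depend on $n$. Put $A=\alpha$ if $\alpha<\infty$, and $A=\sqrt n$ otherwise. Let $\Lambda=\frac\pi A\mathbb Z^d\cap(0,n]^d$, so that $|\Lambda|\asymp(An)^d$.

Average (10) over $\xi\in\Lambda$ and $t\in[\frac12,1]$. We find a real $z$ such that the flow $\mu_t$ of $\varphi_0:=\varphi^z$ satisfies
$$\frac1{|\Lambda|}\sum_{\xi\in\Lambda}2\int_{1/2}^1\log\frac1{|\widehat{\mu_t}(\xi)|}\,dt\le Cn .$$
The summands are nonnegative. By Markov's inequality and then Jensen's, there is $\Lambda'\subset\Lambda$ with $|\Lambda'|\ge|\Lambda|/2$ and
$$2\int_{1/2}^1|\widehat{\mu_t}(\xi)|^2dt\ge e^{-4Cn}\qquad\text{for all }\xi\in\Lambda'. \tag{14}$$
Let $V$ be the space of $\mathbb R^d$-valued trigonometric polynomials with frequencies in $\Lambda'\cup(-\Lambda')$. Its dimension is $2d|\Lambda'|$.

The Girsanov density of the law of $X_0+W$ with respect to the McKean–Vlasov law has second moment at most $e^{K^2}$. By Cauchy–Schwarz, $\int|u|\,p_{\zeta^2+t}\le e^{K^2/2}\|u\|_{L^2(\mu_t)}$ for every measurable $u$. Also $p_{\zeta^2+t}\ge e^{-Cn}$ on $[-A,A]^d$. Hence, for $f\in V$ and each of its frequencies $\xi$,
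$$|f_\xi|\,|\widehat{\mu_t}(\xi)|\le(2A)^{-d}\int_{[-A,A]^d}|f*\mu_t|\le e^{Cn}\|f*\mu_t\|_{L^2(\mu_t)} .$$
Square, integrate in $t$ and use (14). This gives $|f_\xi|\le e^{Cn}\|f\|_{\varphi_0}$, and therefore
$$\|f\|_{C^k}\le2|\Lambda|\,n^k\max_\xi|f_\xi|\le e^{C_1n}\|f\|_{\varphi_0}.$$
Take $n=\log N/(8C_1)$ and $M=\lceil An\rceil$. Then $(An)^d\asymp N\psi_N$, and all claims follow. ∎

### 6.2 Perturbations that barely move the flow

The losses $\ell_\star$ and $\ell_{\rm dr}$ depend on $\varphi$ through $\mu^\varphi$. The next lemma makes this dependence small, at the cost of a bounded number of dimensions. Let $\mathbb Y=L^2([0,1];L^1(\mathbb R^d))$.

**Lemma 10.** For every $\eta>0$ there is an integer $J_\eta$ with the following property. For each $\varphi_0\in\mathcal F^0_\infty(K)$ there are $J_\eta$ linear functionals on the bounded Borel functions such that
$$\|\mu^{\varphi_0+g}-\mu^{\varphi_0}\|_{\mathbb Y}\le\eta\|g\|_{\varphi_0}$$
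whenever they all vanish at $g$ and $\|\varphi_0+g\|_\infty\le K$.

*Proof.* Write $\varphi=\varphi_0+g$, $\mu=\mu^{\varphi_0}$, $\nu=\mu^\varphi-\mu$ and $u_s=g*\mu_s$. Then
$$(\varphi*\mu^\varphi_s)\mu_s^\varphi-(\varphi_0*\mu_s)\mu_s=(\varphi*\mu_s^\varphi)\nu_s+(\varphi*\nu_s)\mu_s+u_s\mu_s .$$
Put $(\mathcal Lg)_t=\int_0^t\nabla p_{t-s}*(u_s\mu_s)\,ds$. By (3),
$$\|\nu_t\|_1\le\|(\mathcal Lg)_t\|_1+2K\sqrt d\int_0^t(t-s)^{-1/2}\|\nu_s\|_1\,ds .$$
Multiply by $e^{-\theta t}$, where $2K\sqrt{d\pi/\theta}=\frac12$, and apply Young's inequality in $t$. This gives $\|\nu\|_{\mathbb Y}\le2e^\theta\|\mathcal Lg\|_{\mathbb Y}$. It therefore suffices to split $\mathcal Lg$ into three parts, each of norm at most $\eta'\|g\|_{\varphi_0}$, where $\eta'=\eta e^{-\theta}/6$.

The first part is the integral over $t-s\le\varepsilon$. By Young's inequality and $\|u_s\mu_s\|_1\le\|u_s\|_{L^2(\mu_s)}$, its norm is at most $2\sqrt{d\varepsilon}\,\|g\|_{\varphi_0}$. Fix $\varepsilon$ with $2\sqrt{d\varepsilon}\le\eta'$.

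The rest of $\mathcal Lg$ is the $\mathbb Y$-valued integral
$$\int_0^1\!\!\int\Theta(s,y)\cdot u_s(y)\,\mu_s(dy)\,ds,\qquad\Theta(s,y)(t,x)=1_{\{t>s+\varepsilon\}}\nabla p_{t-s}(x-y).$$
The map $\Theta:[0,1]\times\mathbb R^d\to\mathbb Y^d$ is bounded and continuous, and it does not depend on $\varphi_0$.

The second part is the integral over $y\notin\Gamma$, where $\Gamma$ is a closed cube. By Cauchy–Schwarz and (4), we can choose $\Gamma$, independently of $\varphi_0$, so that this part has norm at most $\eta'\|g\|_{\varphi_0}$.

For the third part, partition $[0,1]\times\Gamma$ into finitely many cells on each of which $\Theta$ oscillates by at most $\eta'$. Take as functionals the coordinates of
$$g\longmapsto\iint_{\rm cell}(g*\mu_s)(y)\,\mu_s(dy)\,ds .$$
When these vanish, we may subtract from $\Theta$ one of its values on each cell without changing the integral. So the third part also has norm at most $\eta'\|g\|_{\varphi_0}$. ∎

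### 6.3 The testing problem

Fix $R<\infty$ and put $\eta=\min\{1,1/(14(R+K))\}$. Take $\varphi_0$ and $V$ from Lemma 9. Let $V'\subset V$ be the common kernel of the functionals in Lemma 10, and let $J=\dim V'$. For large $N$ we have $J\ge\frac12\dim V$.

Let $f_1,\dots,f_J$ be a $\|\cdot\|_{\varphi_0}$-orthonormal basis of $V'$. Put $\rho^2=c_1J/N\asymp\psi_N$, with $c_1>0$ chosen below.

By the Varshamov–Gilbert lemma [Ts, Lemma 2.9], there is $\mathcal T\subset\{0,1\}^J$ with $|\mathcal T|\ge2^{J/8}$ and pairwise Hamming distances at least $J/8$. For $\tau\in\mathcal T$ put
$$g_\tau=\frac\rho{\sqrt J}\sum_j\tau_jf_j,\qquad\varphi_\tau=\varphi_0+g_\tau .$$
Write $P_\tau$ and $\mu^\tau$ for the laws associated with $\varphi_\tau$, and $P_0$ and $\mu^0$ for those associated with $\varphi_0$. For $\tau\ne\tau'$,
$$\|g_\tau\|_{\varphi_0}\le\rho,\qquad\|g_\tau-g_{\tau'}\|_{\varphi_0}\ge\rho/3,\qquad\|g_\tau\|_{C^k}\le N^{1/8}\rho,\qquad\|\mu^\tau-\mu^0\|_{\mathbb Y}\le\eta\rho . \tag{15}$$
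Since $N^{1/8}\rho\to0$, all $\varphi_\tau$ lie in $\mathcal F^k_\alpha(K)$ for large $N$.

The quantity $\|f\|_\varphi^2$ is the integral of $f(x-y)\cdot f(x-y')$ against $\mu_t^{\otimes3}\,dt$. So (13) and (15) give, for $f\in V$ and large $N$,
$$\big|\|f\|_{\varphi_\tau}^2-\|f\|_{\varphi_0}^2\big|\le3\|f\|_\infty^2\,\rho\le3N^{1/4}\rho\,\|f\|_{\varphi_0}^2\le\tfrac12\|f\|_{\varphi_0}^2 . \tag{16}$$
By Girsanov's theorem, Lemma 4 and (16),
$$\mathrm{KL}(P_\tau\,|\,P_0)=\frac N2E_\tau\|g_\tau\|_N^2\le C\big(N\rho^2+N^{1/4}\rho^2\big)\le C_2c_1J,$$
where $C_2$ depends only on $d$ and $K$. Choose $c_1=\log2/(64C_2)$. By Fano's inequality, every $\mathcal T$-valued statistic $\hat\tau$ satisfies, for large $N$,
$$\max_{\tau\in\mathcal T}P_\tau(\hat\tau\ne\tau)\ge1-\frac{C_2c_1J+\log2}{\log|\mathcal T|}\ge\frac34 . \tag{17}$$
We now show, for each loss, that an estimator with small loss identifies $\tau$.

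**The loss $\ell_{\rm emp}$.** Apply Lemma 5 under $P_\tau$ to the space $S\supset V$ of Lemma 9. Since $D$ is polylogarithmic in $N$, we have $P_\tau(HN^{1/4}>\frac14)\le\frac14$ for large $N$, uniformly in $\tau$.

On the event $HN^{1/4}\le\frac14$, combine Lemma 5 with (13), (16) and $\|f\|_A\le\|f\|_\infty$. For all $f\in V$,
$$\tfrac12\|f\|_{\varphi_0}^2\le4\|f\|_N^2+\tfrac14\|f\|_{\varphi_0}^2,\qquad\text{so}\qquad \|f\|_N\ge\tfrac14\|f\|_{\varphi_0}.$$
The hypotheses are then $\rho/12$-separated in $\|\cdot\|_N$.

Let $\hat\tau$ minimise $\|\tilde\varphi-\varphi_{\tau'}\|_N$ over $\tau'\in\mathcal T$. On the event above, $\ell_{\rm emp}<(\rho/24)^2$ implies $\hat\tau=\tau$. By (17), $P_\tau(\ell_{\rm emp}\ge(\rho/24)^2)\ge\frac12$ for some $\tau$.

**The losses $\ell_{\rm dr}$ and $\ell_\star$.** Let $\|\cdot\|_{(\tau)}$ be the norm of $L^2(\mu^\tau_t(dx)\,dt)$. For a drift estimator $\tilde b$, (15) gives
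$$\|\tilde b-\varphi_\tau*\mu^0\|_{(\tau)}\le\ell_{\rm dr}^{1/2}+K\eta\rho .$$
For an estimator $\tilde\varphi$ with $\|\tilde\varphi\|_\infty\le R$, put $\tilde b_t=\tilde\varphi*\mu^0_t$. Then
$$\|\tilde b-\varphi_\tau*\mu^0\|_{(\tau)}=\|(\tilde\varphi-\varphi_\tau)*\mu^0\|_{(\tau)}\le\ell_\star^{1/2}+(R+K)\eta\rho .$$
In both cases, a loss below $(\rho/14)^2$ implies
$$\|\tilde b-\varphi_\tau*\mu^0\|_{(\tau)}\le\rho/7 . \tag{18}$$

Put $\Delta_\tau=g_\tau*\mu^0$. These functions take values in the closed Euclidean ball of radius $N^{1/8}\rho$, and they are $\rho/3$-separated in $\|\cdot\|_{(0)}$. Let $\tilde\Delta$ be the pointwise projection of $\tilde b-\varphi_0*\mu^0$ onto that ball. Then, pointwise,
$$|\tilde\Delta-\Delta_\tau|\le\min\big\{|\tilde b-\varphi_\tau*\mu^0|,\ 2N^{1/8}\rho\big\}.$$
If (18) holds, the last bound in (15) gives, for large $N$,
$$\|\tilde\Delta-\Delta_\tau\|_{(0)}^2\le(\rho/7)^2+4N^{1/4}\rho^3<(\rho/6)^2 .$$
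So the minimiser $\hat\tau$ of $\|\tilde\Delta-\Delta_{\tau'}\|_{(0)}$ over $\tau'\in\mathcal T$ equals $\tau$. By (17), for some $\tau$ the loss is at least $(\rho/14)^2$ with $P_\tau$-probability at least $\frac34$.

Finally, $(\rho/24)^2\ge c\,\psi_N$ with $c$ independent of $R$. This proves Theorem 2. ∎
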